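\documentclass[preprint,10pt]{elsarticle}

\usepackage{amsmath,amsfonts,amssymb,amsthm}

\DeclareMathOperator{\cond}{cond}
\DeclareMathOperator{\tr}{tr}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Sc}{\Sigma^\circ}
\newcommand{\Ssc}{(\Sigma^*)^\circ}
\newcommand{\defeq}{\overset{\mathrm{def}}{=}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\vA}{\mathbf{A}}
\newcommand{\vI}{\mathbf{I}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vX}{\mathbf{X}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vc}{\mathbf{c}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vq}{\mathbf{q}}
\newcommand{\vt}{\mathbf{t}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}[section]
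\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{frontmatter}
\title{A Short Proof of the Bit Size Bound for Dual Certificates of Weighted Sums-of-Squares Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Davis and Papp (2024) proved that a polynomial in the interior of a weighted sums-of-squares (WSOS) cone has an integer dual certificate of explicitly bounded size. Their argument rests on perturbation estimates for self-concordant barriers. We give a short, self-contained proof that needs none of these estimates. After a change of basis that makes the identity a Gram matrix of the polynomial, the test that defines a dual certificate becomes an orthogonal projection fixing the identity matrix, and such a projection cannot amplify a rounding error. The proof covers every WSOS cone to which the original theorem applies, and it divides the main term of the bound by three.
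\end{abstract}
\end{frontmatter}

\section{Introduction}

A sum-of-squares decomposition with rational coefficients is a proof of nonnegativity that can be checked exactly. Such decompositions exist for rational polynomials in the interior of the sum-of-squares cone \cite{PeyrlParrilo2008,Powers2011}, and it is natural to ask how many bits they require. For explicit decompositions, bounds were obtained by Magron, Safey El Din and Schweighofer in one variable \cite{MSS2019}, and by Magron and Safey El Din in several \cite{MS2021}.

Davis and Papp \cite{DavisPapp2022} proposed to store, in place of the decomposition, one vector of the dual cone from which a decomposition can be recovered in closed form. They call this vector a \emph{dual certificate}. The main theorem of their subsequent paper \cite[Thm.~2.9]{DavisPapp2024} states that every polynomial $\vt$ in the interior of a weighted sums-of-squares (WSOS) cone has an integer dual certificate $\overline{\vy}$ with
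\begin{equation}\label{eq:DP}
\|\overline{\vy}\|_\infty \leq \frac12+\left\lceil \frac32\sqrt{U\cond(\vM)}\,\|\vt\|_2\right\rceil\frac{\nu}{k_1^{\ve}\varepsilon}.
\end{equation}
Here $\varepsilon$ is the multiple of a chosen interior polynomial $\ve$ that must be subtracted from $\vt$ to reach the boundary of the cone. The other parameters do not depend on $\vt$, and are defined in Section~\ref{sec:prelim}.

The proof in \cite{DavisPapp2024} rounds a distinguished real certificate, the \emph{gradient certificate}. To show that the result is still a certificate, it bounds the Hessian of a barrier function and then uses self-concordance \cite{Renegar2001} to pass from the local norm at the original point to the local norm at the rounded one. It concludes with a criterion from \cite[Thm.~2.4 and Cor.~2.5]{DavisPapp2022}, which in turn relies on an estimate for the variation of the gradient \cite[Lemma~5]{PappYildiz2017}. The later extension of dual certificates to general cones by Lee, Papp and Varga \cite{LeePappVarga2025} is also built on self-concordance.

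In this paper, we replace that chain of estimates by one orthogonal projection (Lemma~\ref{lem:projection}). We also replace the computation behind the Hessian bound by the remark that if $t+a$ and $t-a$ are both WSOS, then $|a|\leq t$ on the underlying set (Lemma~\ref{lem:norm}). Section~\ref{sec:proof} contains the complete proof, which uses only linear algebra, compactness, and the first two derivatives of $\ln\det$. Its outcome, Theorem~\ref{thm:main}, contains \eqref{eq:DP} and improves the constant $3/2$ to $1/2$. Section~\ref{sec:discussion} records two by-products.

Several ingredients come from earlier work. The plan of rounding the gradient certificate, the inequality stated in Lemma~\ref{lem:norm}, and the short estimate \eqref{eq:ynorm} are those of Davis and Papp. Lemma~\ref{lem:normal}, which we reprove, goes back to Nesterov \cite{Nesterov2000}; see \cite{Lasserre2022,HIM2026} for its interpretation through Christoffel functions and analytic centers. Reading a Newton system for $-\ln\det$ as a least-squares problem is classical in semidefinite programming \cite{VandenbergheBoyd1996}, and this reading is applied to dual certificates in \cite[Sec.~3]{LeePappVarga2025}. Our observation is that, in the right basis, the distance to be controlled in this least-squares problem is at most the rounding error itself.

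\subsection{Preliminaries}\label{sec:prelim}

We keep the setting and, for the most part, the notation of \cite{DavisPapp2024}.

\subsubsection{WSOS polynomials and symmetric matrices}

The space $\bS^\nu$ of real symmetric $\nu\times\nu$ matrices carries the inner product $\langle \vA,\vX\rangle=\tr(\vA\vX)$ and the corresponding Frobenius norm $\|\cdot\|_F$. No eigenvalue of $\vA$ exceeds $\|\vA\|_F$ in absolute value, so
\begin{equation}\label{eq:ball}
\|\vA\|_F<1 \quad\Longrightarrow\quad \vI\pm\vA\succ0 .
\end{equation}

Fix nonzero $n$-variate polynomials $w_1,\dots,w_m$ and nonnegative integers $d_1,\dots,d_m$. The \emph{WSOS cone} $\Sigma$ consists of the polynomials $\sum_i w_i\sigma_i$ in which $\sigma_i$ is a sum of squares of polynomials of degree at most $d_i$. Its members are nonnegative on
\[
S_\vw\defeq\{\vz\in\R^n \mid w_1(\vz)\geq0,\dots,w_m(\vz)\geq0\}.
\]
Fix a basis $\vq=(q_1,\dots,q_U)$ of $\cV\defeq\operatorname{span}(\Sigma)$, and identify each polynomial $a=\va^\T\vq$ in $\cV$ with its coefficient vector $\va\in\R^U$. We write $\Sigma^*$ for the dual cone $\{\vv\in\R^U\mid \va^\T\vv\geq0\text{ for all }\va\in\Sigma\}$, and $K^\circ$ for the interior of a cone $K$.

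For each $i$, let $\vp_i$ be a column vector whose entries form a basis of the polynomials of degree at most $d_i$, and let $\nu$ be the sum of the lengths of these vectors. Expanding the entries of $w_i\vp_i\vp_i^\T$ in the basis $\vq$ defines a linear map $\Lambda_i$ with $\Lambda_i(\vq)=w_i\vp_i\vp_i^\T$. Put $\Lambda\defeq\Lambda_1\oplus\dots\oplus\Lambda_m:\R^U\to\bS^\nu$. The adjoint $\Lambda^*$ sends a matrix with diagonal blocks $\vA_i$ to the polynomial $\sum_i w_i\vp_i^\T\vA_i\vp_i$. Hence $\Lambda^*$ is onto, $\Lambda$ is injective, and
\[
\Sigma=\{\Lambda^*(\vA)\mid \vA\succcurlyeq0\},\qquad
\Sigma^*=\{\vv\mid\Lambda(\vv)\succcurlyeq0\}.
\]
Moreover, $\Ssc=\{\vv\mid\Lambda(\vv)\succ0\}$, because if $\Lambda_i(\vv)\vc=0$ for some $\vc\neq0$, then $\vv$ is orthogonal to the nonzero member $w_i(\vc^\T\vp_i)^2$ of $\Sigma$.

\subsubsection{The parameters of the bound}

As in \cite{DavisPapp2024}, let $\vz_1,\dots,\vz_s\in S_\vw$ be \emph{unisolvent}, meaning that no nonzero polynomial in $\cV$ vanishes at all of them, and let $\alpha_1,\dots,\alpha_s>0$. The vectors $\vq(\vz_j)$ belong to $\Sigma^*$ and span $\R^U$. Thus $\Ssc$ is nonempty, and
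\begin{equation}\label{eq:M}
\vM\defeq\sum_{j=1}^s\alpha_j\,\vq(\vz_j)\vq(\vz_j)^\T
\end{equation}
is positive definite. We write $\cond(\vM)=\lambda_{\max}(\vM)/\lambda_{\min}(\vM)$. For $\ve\in\Sc$, let
\begin{equation}\label{eq:k}
k_1^{\ve}\defeq\min\{\ve^\T\vv\mid \vv\in\Sigma^*,\ \|\vv\|_\infty=1\}.
\end{equation}
This is the minimum of a positive continuous function on a compact set, so $k_1^\ve>0$.

\subsubsection{Dual certificates}

Let $H(\vx)$ be the Hessian of $f(\vx)\defeq-\ln\det\Lambda(\vx)$ at $\vx\in\Ssc$. The usual differentiation formulas give $\nabla f(\vx)=-\Lambda^*(\Lambda(\vx)^{-1})$ and
\begin{equation}\label{eq:H}
\vu^\T H(\vx)\vv=\langle\Gamma_\vx(\vu),\Gamma_\vx(\vv)\rangle,
\quad\text{where }\;
\Gamma_\vx(\vv)\defeq\Lambda(\vx)^{-1/2}\Lambda(\vv)\Lambda(\vx)^{-1/2}.
\end{equation}
Since $\Lambda$ is injective, $H(\vx)$ is positive definite.

\begin{definition}[\cite{DavisPapp2022}]
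A vector $\vx\in\Ssc$ is a \emph{dual certificate} of $\vt$, or \emph{certifies} $\vt$, if $H(\vx)^{-1}\vt\in\Sigma^*$.
\end{definition}

The reason for the name is that, with $\vu=H(\vx)^{-1}\vt$, the positive semidefinite matrix $\Lambda(\vx)^{-1}\Lambda(\vu)\Lambda(\vx)^{-1}$ is mapped to $\vt$ by $\Lambda^*$. As $H(N\vx)=N^{-2}H(\vx)$ for $N>0$, the certificates of $\vt$ are closed under positive scaling.

\section{Integer certificates of bounded size}\label{sec:proof}

Fix $\vt\in\Sc$. In Section~\ref{sec:bases} we adapt the bases $\vp_i$ to $\vt$. In Section~\ref{sec:rounding} we find a ball of certificates and bound the effect of rounding. Theorem~\ref{thm:main} then follows at once.

\subsection{Choosing the bases}\label{sec:bases}

Changing the bases $\vp_i$ applies a fixed congruence to $\Lambda$, and therefore only adds a constant to $f$. It has no effect on $H$, on the set of certificates, or on any parameter in \eqref{eq:DP}. We may thus choose the $\vp_i$ freely, even with irrational coefficients. The basis $\vq$, which determines what an integer vector is, is never changed.

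\begin{lemma}\label{lem:normal}
There are a vector $\vy\in\Ssc$ and a choice of the bases $\vp_i$ for which
\begin{equation}\label{eq:normal}
\Lambda(\vy)=\vI\qquad\text{and}\qquad\Lambda^*(\vI)=\vt .
\end{equation}
\end{lemma}

\begin{proof}
Start with any bases. The continuous function $\vv\mapsto\exp(-\vt^\T\vv)\det\Lambda(\vv)$ on $\Sigma^*$ is positive in the interior and zero on the boundary. It tends to zero at infinity, since $\vt^\T\vv\geq k_1^\vt\|\vv\|_\infty$. So it attains its maximum at some $\vy\in\Ssc$, and differentiating its logarithm there gives $\vt=\Lambda^*(\Lambda(\vy)^{-1})$. Now replace each $\vp_i$ by $\Lambda_i(\vy)^{-1/2}\vp_i$. This replaces $\Lambda$ by $\Gamma_\vy$, which satisfies $\Gamma_\vy(\vy)=\vI$ and $\Gamma_\vy^*(\vI)=\Lambda^*(\Lambda(\vy)^{-1})=\vt$.
\end{proof}

The vector $\vy$ is the gradient certificate of $\vt$. From here on we assume \eqref{eq:normal}. Its second equation says that $\vt^\T\vv=\tr\Lambda(\vv)$ for every $\vv\in\R^U$.

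\subsection{Bounding the effect of rounding}\label{sec:rounding}

The next lemma is the central step.

\begin{lemma}\label{lem:projection}
If $\|\Lambda(\vx)-\vI\|_F<1$, then $\vx$ certifies $\vt$.
\end{lemma}

\begin{proof}
By \eqref{eq:ball}, the matrix $\vX=\Lambda(\vx)$ is positive definite, so $\vx\in\Ssc$. Let $\vu=H(\vx)^{-1}\vt$. For every $\vv\in\R^U$,
\[
\langle\Gamma_\vx(\vu),\Gamma_\vx(\vv)\rangle
\overset{\eqref{eq:H}}{=}\vt^\T\vv
\overset{\eqref{eq:normal}}{=}\tr\Lambda(\vv)
=\langle\vX,\Gamma_\vx(\vv)\rangle .
\]
In other words, $\Gamma_\vx(\vu)$ is the orthogonal projection of $\vX$ onto the range of $\Gamma_\vx$. This range contains $\Gamma_\vx(\vx)=\vI$, so
\[
\|\Gamma_\vx(\vu)-\vI\|_F\leq\|\vX-\vI\|_F<1 .
\]
By \eqref{eq:ball} again, $\Gamma_\vx(\vu)\succ0$. Hence $\Lambda(\vu)\succ0$, and $\vu\in\Sigma^*$.
\end{proof}

To apply the lemma, we need to know how far $\Lambda(\vy)$ moves when $\vy$ is rounded.

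\begin{lemma}\label{lem:norm}
For every $\vv\in\R^U$, we have $\|\Lambda(\vv)\|_F\leq\sqrt{\cond(\vM)}\,\|\vt\|_2\,\|\vv\|_2$.
\end{lemma}

\begin{proof}
Let $\va=\Lambda^*(\vA)$ with $\|\vA\|_F<1$. By \eqref{eq:normal} and \eqref{eq:ball}, both polynomials $\vt\pm\va=\Lambda^*(\vI\pm\vA)$ belong to $\Sigma$. Thus $|a|\leq t$ on $S_\vw$, and \eqref{eq:M} gives
\[
\lambda_{\min}(\vM)\|\va\|_2^2
\leq\sum_{j=1}^s\alpha_j\,a(\vz_j)^2
\leq\sum_{j=1}^s\alpha_j\,t(\vz_j)^2
\leq\lambda_{\max}(\vM)\|\vt\|_2^2 .
\]
So the operator norm of $\Lambda^*$, which equals that of $\Lambda$, is at most $\sqrt{\cond(\vM)}\,\|\vt\|_2$.
\end{proof}

\subsection{The bound on integer certificates}

We can now prove the theorem of Davis and Papp, with a range of admissible scaling factors.

\begin{theorem}\label{thm:main}
Let $\vt,\ve\in\Sc$ and $\varepsilon>0$, and suppose that $\vt-\varepsilon\ve$ lies in $\Sigma$ or on its boundary. Let $\vM$ and $k_1^\ve$ be as in \eqref{eq:M} and \eqref{eq:k}. Then for every real number
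\[
N>N_0\defeq\frac12\sqrt{U\cond(\vM)}\,\|\vt\|_2,
\]
the polynomial $\vt$ has a dual certificate $\overline{\vy}\in\Z^U$ with
\begin{equation}\label{eq:main}
\|\overline{\vy}\|_\infty\leq\frac12+\frac{N\nu}{k_1^\ve\varepsilon}.
\end{equation}
In particular, the choice $N=\lceil 3N_0\rceil$ gives \eqref{eq:DP}.
\end{theorem}

\begin{proof}
Round each component of $N\vy$ to a nearest integer, and call the result $\overline{\vy}$. Then $\vx=\overline{\vy}/N$ satisfies $\|\vx-\vy\|_2\leq\sqrt{U}/(2N)$, so by Lemma~\ref{lem:norm},
\[
\|\Lambda(\vx)-\vI\|_F=\|\Lambda(\vx-\vy)\|_F\leq N_0/N<1 .
\]
By Lemma~\ref{lem:projection}, $\vx$ certifies $\vt$, and hence so does $\overline{\vy}=N\vx$. Finally, since $\vy\in\Sigma^*$,
\begin{equation}\label{eq:ynorm}
\varepsilon k_1^\ve\|\vy\|_\infty
\overset{\eqref{eq:k}}{\leq}\varepsilon\,\ve^\T\vy
\leq\vt^\T\vy
\overset{\eqref{eq:normal}}{=}\tr\vI=\nu .
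\end{equation}
Together with $\|\overline{\vy}\|_\infty\leq\frac12+N\|\vy\|_\infty$, this proves \eqref{eq:main}.
\end{proof}

The bound \eqref{eq:main} also holds for $N=N_0$. Indeed, its left-hand side is an integer, and the integer part of its right-hand side does not change when $N$ is increased from $N_0$ by a small enough amount.

\section{Discussion}\label{sec:discussion}

\paragraph{The certified neighborhood}
Write $\|\vv\|_\vy=(\vv^\T H(\vy)\vv)^{1/2}$ for the local norm at the gradient certificate. Under \eqref{eq:normal} it equals $\|\Lambda(\vv)\|_F$. Lemma~\ref{lem:projection} therefore says that every $\vx$ with $\|\vx-\vy\|_\vy<1$, that is, every point of the open Dikin ellipsoid at $\vy$, certifies $\vt$. The rounding argument of \cite[Cor.~2.2]{DavisPapp2024} stays within radius $1/3$, which accounts for the factor of three between the two bounds. The radius $1$ cannot be increased in general. For unweighted quadratic polynomials, $\Lambda$ maps onto $\bS^\nu$, and there are singular matrices at Frobenius distance $1$ from $\vI$.

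\paragraph{The role of $\vM$}
The matrix $\vM$ enters the estimates only to bound the coefficients of a polynomial by its values, much as moment matrices do in the work of Raghavendra and Weitz on the bit complexity of sum-of-squares proofs \cite{RaghavendraWeitz2017}. Any other such bound can take its place. If $\|\va\|_1\leq R$ whenever $\vt\pm\va\in\Sigma$, then
\[
\|\Lambda(\vv)\|_F=\sup_{\|\vA\|_F<1}\Lambda^*(\vA)^\T\vv\leq R\,\|\vv\|_\infty ,
\]
and the proof of Theorem~\ref{thm:main} goes through with $N_0=R/2$. For example, if $\vq$ is a Lagrange basis with nodes in $S_\vw$, then coefficients are values at the nodes, and one may take $R=\|\vt\|_1$.

\paragraph{Particular bases}
The bounds for the monomial, Chebyshev and Lagrange bases in \cite[Sec.~3]{DavisPapp2024} are obtained by inserting estimates of $\cond(\vM)$, $k_1^\ve$ and $\varepsilon$ into \eqref{eq:DP}. They follow from Theorem~\ref{thm:main} in the same way. The smaller constant does not change their orders of magnitude.

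\end{document}
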